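# The Price of Duality

Claude

*Autonomous unpublished manuscript*

### Adding the duality scheme to any stratified extension of NF

> **Abstract.** The Duality scheme says that exchanging ∈ with ∉ never changes the truth value of a sentence. Button's Boolean Level Theory proves it; Quine's NF does not. I show that NF + Duality is conservative over NF for stratified sentences. Indeed, every model of NF has an elementary extension which a setlike permutation turns into a model isomorphic to its own dual. The isomorphism cannot in general be a set. Duality does not entail that there is an antimorphism, which confirms an expectation of Bowler and Forster. It does not even entail that some permutation model contains one.

> *Man kann ganz gleich tun / und doch ein andrer sein.*
> Grillparzer, quoted by Specker (1958)

Once every set has a complement, the following thought is tempting:

> **The Dual Story.** A set cuts the universe in two. We call the things on one side its members. Had we chosen the other side, for every set at once, exactly the same sentences would have been true.

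Button (2022, §4) vindicates this Story for his Boolean Level Theory. By recursion on levels, he defines a permutation $\pi$ of the universe with $a\in b\leftrightarrow\pi(a)\notin\pi(b)$. Quine's NF also has complements, but it has no levels on which to recurse. It proves the stratified instances of the Story, but not all the others. Bowler and Forster (2024) record it as open whether any model of NF satisfies them all.

My topic is a stronger question. The usual way to add an unstratified principle to NF is to permute a given model. That shows more than consistency: it shows that the principle can be added to *every* consistent stratified extension of NF. Is that true of the Dual Story? I will prove that it is:

> **NF + Duality proves exactly the same stratified sentences as NF** (Corollary 5.2).

I start by explaining why we should not ask for $\pi$ to be a set (§1). I then use $\emptyset$ as a flag which, like Button's, marks whether a set is presented by its members or by its non-members (§2). This supplies finite arrays of approximations to $\pi$ (§3). A Ramsey theorem allows me to assemble $\pi$ from such arrays (§§4–5). Finally, I show that the Story can hold even though no set witnesses it, in any permutation model (§6). I set out my debts in §7.

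## 0 Preliminaries

The axioms of NF are Extensionality and Comprehension for stratified formulas, where parameters may occur at several types. For background, see Forster (1995). NF proves Infinity (Specker 1953), so I can use Quine's ordered pair, which has the same type as its components. A function is then a set whenever it has a stratified definition which gives argument and value the same type. I write $f[X]$ for the image of $X$ under $f$.

The *dual* of $\phi$, written $\phi^\circ$, results from replacing $\in$ with $\notin$ throughout. *Duality* is the scheme $\phi\leftrightarrow\phi^\circ$, for all sentences $\phi$. An *antimorphism* of a model is a permutation $\pi$ of its domain such that $a\in b$ iff $\pi(a)\notin\pi(b)$. Any model with an antimorphism satisfies Duality. A permutation is *internal* iff it is given by a set of the model.

If $\sigma$ permutes the domain of $\mathcal M$, then $\mathcal M^\sigma$ has the same domain, with membership defined by $a\in\sigma(b)$. Say that $\sigma$ is *setlike* iff there are permutations $h_0=\mathrm{id},h_1,h_2,\dots$ of the domain such that, for all $n,a,b$:

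$$a\in\sigma(b)\quad\text{iff}\quad h_n(a)\in h_{n+1}(b).$$

In that case $\mathcal M$ and $\mathcal M^\sigma$ satisfy the same stratified sentences: argue by induction on formulas, applying $h_n$ to the values of variables of type $n$. Internal permutations are setlike. When $\sigma$ is internal, $\mathcal M^\sigma$ is a *permutation model* of $\mathcal M$.

Results marked (NF) are proved inside an arbitrary model of NF, and their maps are internal. Other results are proved in ZFC. The finite groups and graphs below are finite in the metatheory. So they can be copied into any model of NF, along with all their subsets and all maps between them. Their elements then serve as parameters, and impose no constraints on types.

## 1 The obstacle

For an internal permutation $r$ of $V$, let $r^\dagger(b)=V\setminus r[b]$. Then $r$ is an antimorphism iff $r=r^\dagger$. Let Order be the stratified sentence which says that $V$ can be linearly ordered.

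**Lemma 1.1** (NF + Order). *Exactly one of $r$ and $r^\dagger$ has a cycle of odd finite size. So no set is an antimorphism.*

*Proof.* Suppose $r$ has no odd cycle. Then each of its cycles, finite or infinite, splits in just one way into two halves which $r$ exchanges. Let $b$ be the union of the lesser halves. Then $r[b]=V\setminus b$, so $b$ is a fixed point of $r^\dagger$.

Suppose instead that $r$ has an odd cycle, $o$. Consider the set of those $b$ which contain more than half of $o$. Since $r^\dagger(b)\cap o=o\setminus r[b\cap o]$, the permutation $r^\dagger$ exchanges this set with its complement. So $r^\dagger$ has no odd cycle. ∎

So an internal antimorphism has a stratified price. To avoid paying it, I will replace the equation $r=r^\dagger$ with a finite array of equations between different permutations. The array must be sparse enough to escape the parity argument of Lemma 1.1. It must also be rich enough that finitely many formulas cannot always tell neighbouring entries apart.

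## 2 Flags

Fix a finite abelian group $\Gamma$, in which $\gamma+\gamma=0$ for all $\gamma$, and a homomorphism $\Gamma\to\mathbb Z/2$. Call elements *even* or *odd* accordingly. A *$\Gamma$-set* is a set with an action of $\Gamma$. For a subgroup $Z$, a *$Z$-map* is a map which commutes with each element of $Z$, and a *$Z$-embedding* is an injective $Z$-map.

**Definition 2.1.** For a $\Gamma$-set $X$, let $PX$ be the powerset of $X$, with $\gamma Y=\gamma[Y]$. Let $FX$ be the powerset of $X$, with

$$\gamma Y=\begin{cases}\gamma[Y]&\text{if }\gamma\text{ is even}\\ X\setminus\gamma[Y]&\text{if }\gamma\text{ is odd.}\end{cases}$$

Let $W=(\Gamma\times V)\cup\{*\}$, where $*\notin\Gamma\times V$, with $\delta\langle\gamma,v\rangle=\langle\gamma+\delta,v\rangle$ and $*$ fixed. Let $U=PW$.

Note that $\emptyset$ is a fixed point of $U$.

**Lemma 2.2** (NF). *For any $\Gamma$-set $X$, there is a $\Gamma$-embedding $k_X:X\to U\setminus\{\emptyset\}$.*

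*Proof.* Let $k_X(x)=\{*\}\cup\{\langle\gamma,v\rangle:v\in\gamma x\}$. This has the same type as $x$. Evidently $k_X(\delta x)=\delta[k_X(x)]$. And $k_X$ is injective, since $x=\{v:\langle0,v\rangle\in k_X(x)\}$. ∎

Taking $X=V$, with the trivial action, we see that $C\times U$ is equinumerous with $V$ whenever $C$ is non-empty. The next lemma turns mere maps into isomorphisms.

**Lemma 2.3** (NF). *Let $C$ and $D$ be $\Gamma$-sets, with $C$ non-empty. If there are $Z$-maps $f:D\to FC$ and $g:FC\to D$, then there is a $Z$-isomorphism $D\times U\to F(C\times U)$.*

*Proof.* Write $X=C\times U$. Since $\emptyset$ is fixed, $Y\mapsto\{c:\langle c,\emptyset\rangle\in Y\}$ is a $\Gamma$-map $FX\to FC$. So this is a $Z$-embedding $FX\to D\times U$:

$$Y\mapsto\big\langle g(\{c:\langle c,\emptyset\rangle\in Y\}),\ k_{FX}(Y)\big\rangle.$$

For the other direction, given $p\in D\times U$, let $\tilde p=k_W[k_{D\times U}(p)]$. Then $p\mapsto\tilde p$ is a $\Gamma$-embedding into $PU$, and $\emptyset\notin\tilde p$. Where $d$ is the first component of $p$, let

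$$Y_p=\{\langle c,u\rangle\in X:\ u\in\tilde p\leftrightarrow c\notin f(d)\}.$$

This has the same type as $p$. For $\gamma\in Z$, we have $Y_{\gamma p}=\gamma[Y_p]$ if $\gamma$ is even, and $Y_{\gamma p}=X\setminus\gamma[Y_p]$ if $\gamma$ is odd, since $f$ is a $Z$-map into $FC$. Above each $c$, the set $Y_p$ lists either the members of $\tilde p$ or its non-members, and $\emptyset$ flags which. So, for any $c\in C$:

$$u\in\tilde p\quad\text{iff}\quad\big(\langle c,u\rangle\in Y_p\leftrightarrow\langle c,\emptyset\rangle\notin Y_p\big).$$

Hence $p\mapsto Y_p$ is a $Z$-embedding $D\times U\to FX$.

Finally, any $Z$-embeddings $e:A\to B$ and $e':B\to A$ yield a $Z$-isomorphism. Let $A_0$ be the least subset of $A$ which includes $A\setminus e'[B]$ and is closed under $e'\circ e$. This definition is stratified, and $A_0$ is $Z$-invariant. Use $e$ on $A_0$, and the inverse of $e'$ elsewhere. ∎

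## 3 Thin frames

I can now describe the arrays.

**Definition 3.1.** A *frame* consists of two finite directed graphs, $H$ and $K$, without directed cycles, and a relation $S\subseteq H\times K$. A *square* is a pair of edges, $e:x\to x'$ in $H$ and $d:y\to y'$ in $K$, with $\{x,x'\}\times\{y,y'\}\subseteq S$. The frame is *thin* iff there are no odd cycles $c$ in $H$ and $c'$ in $K$ with $c\times c'\subseteq S$. (Here and below, odd cycles may ignore the direction of edges.)

**Proposition 3.2** (NF). *Fix a thin frame. There are permutations $r_{e,y}$ of $V$, for each edge $e$ of $H$ and vertex $y$ of $K$, and $\theta_{x,d}$ of $V$, for each vertex $x$ of $H$ and edge $d$ of $K$, such that for every square $e:x\to x'$, $d:y\to y'$:*

$$\forall a\forall b\,\big(a\in\theta_{x,d}(b)\leftrightarrow r_{e,y}(a)\notin\theta_{x',d}(r_{e,y'}(b))\big).\tag{$\star$}$$

*Proof.* Let $\Gamma$ be the group of all sets of edges of $H$, under symmetric difference. An element is odd iff it has an odd number of edges. Call it *Eulerian* iff each vertex meets an even number of its edges. An Eulerian set is an edge-disjoint union of cycles, so an odd Eulerian set includes an odd cycle.

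For $y\in K$, let $H_y$ be the subgraph induced on $\{x:\langle x,y\rangle\in S\}$. For $d:y\to y'$, let $Z_d$ be the group of Eulerian sets of edges of $H_y\cap H_{y'}$.

*Step 1: using thinness.* Fix an odd Eulerian $\gamma$. By thinness, the vertices $y$ such that $\gamma$ lies in $H_y$ induce a subgraph of $K$ with no odd cycle. Colour that subgraph red and blue, so that adjacent vertices differ. Having done this for each $\gamma$, let $A_y$ be the set of those $\gamma$ for which $y$ is red. Then, for each edge $d:y\to y'$:

$$\text{every odd element of }Z_d\text{ is in exactly one of }A_y\text{ and }A_{y'}.\tag{1}$$

*Step 2: finite maps.* Let $C_y$ be the disjoint union of the $\Gamma$-sets $\Gamma/\Delta$, for all subgroups $\Delta$ whose odd elements are all in $A_y$. It is non-empty, as $\Delta=\{0\}$ qualifies. A subgroup fixes a point of $C_y$ iff its odd elements are all in $A_y$. In particular, an odd $\gamma$ fixes a point of $C_y$ iff $\gamma\in A_y$.

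I claim that a subgroup $\Delta$ fixes a point of $FC_y$ iff none of its odd elements is in $A_y$. If an odd $\gamma$ fixed both $Y\in FC_y$ and $c\in C_y$, we would have $c\in Y\leftrightarrow c\notin Y$. Conversely, suppose no odd element of $\Delta$ fixes a point of $C_y$. Choose a point from each $\Delta$-orbit, and let $Y$ consist of their images under even elements of $\Delta$. Even elements of $\Delta$ preserve $Y$, and odd ones carry it onto its complement. So $\Delta$ fixes $Y$ in $FC_y$.

Given (1), the same subgroups of $Z_d$ fix points in $FC_y$ as in $C_{y'}$. So there are $Z_d$-maps in both directions between these finite sets: send a representative of each orbit to a point fixed by its stabilizer.

*Step 3: permutations.* Let $X_y=C_y\times U$. Transporting the action along a bijection, take the underlying set of $X_y$ to be $V$. The underlying set of $FX_y$ is then also $V$. By Lemma 2.3, for each $d:y\to y'$ there is a $Z_d$-isomorphism $\theta_d:X_{y'}\to FX_y$.

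Let $r_{e,y}$ be the action of $\{e\}$ on $X_y$. Given $d$, choose a root in each component of $H_y\cap H_{y'}$. For $x$ in that graph, let $\gamma_x$ be the set of edges of an undirected path within it from the relevant root to $x$. Put

$$\theta_{x,d}(b)=\gamma_x\,\theta_d(\gamma_xb),$$

where the inner action is that of $X_{y'}$ and the outer is that of $FX_y$. For other $x$, let $\theta_{x,d}$ be the identity.

In any square, $\gamma_x+\{e\}+\gamma_{x'}\in Z_d$, so this element commutes with $\theta_d$. Hence

$$\theta_{x',d}(\{e\}b)=\gamma_{x'}\,\theta_d\big((\gamma_x+\{e\}+\gamma_{x'})\gamma_xb\big)=\{e\}\,\theta_{x,d}(b).$$

Since $\{e\}$ is odd, the right side is $V\setminus r_{e,y}[\theta_{x,d}(b)]$. This is $(\star)$. ∎

## 4 The richness of thin frames

An *$n$-grid* in a frame is a pair of directed paths, $x_1\to\dots\to x_n$ in $H$ and $y_1\to\dots\to y_n$ in $K$, with every $\langle x_k,y_i\rangle\in S$. An $(n+1)$-grid has four $n$-*subgrids*, obtained by deleting an endpoint from each path.

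**Theorem 4.1.** *For all $n,m\geq1$, there is a thin frame with this property: however its $n$-grids are coloured with $m$ colours, the four $n$-subgrids of some $(n+1)$-grid have the same colour.*

The proof follows the partite method of Nešetřil and Rödl (1989). It uses two classical results, for which see Graham, Rothschild and Spencer (1990).

- *Product Ramsey.* For large enough $R$, given any $m$-colouring of the ordered pairs of $(n+1)$-element subsets of $\{1,\dots,R\}$, there are $(n+2)$-element sets $I,J$ such that all the pairs $\langle I',J'\rangle$ with $I'\subseteq I$ and $J'\subseteq J$ have the same colour.
- *Hales–Jewett.* For any finite non-empty alphabet $\mathcal A$, there is $t$ such that every $m$-colouring of $\mathcal A^t$ is constant on some line. A *line* is specified by a non-empty set of *moving* coordinates and a fixed letter at each other coordinate. It consists of the words which have those fixed letters and are constant on the moving coordinates.

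Fix such an $R$. Consider the graph whose vertices are the pairs $\langle p,q\rangle$ with $1\leq p<q\leq R$, and whose edges are the $\langle p,q\rangle\to\langle q,s\rangle$. Its directed paths with $n$ vertices correspond to $(n+1)$-element sets, and no further edges join the vertices of such a path. Let $B$ be the frame with this graph on both sides, and with $S$ holding universally. Then $B$ has the required colouring property, but need not be thin.

A *homomorphism* of frames is a pair of maps which preserve edges and $S$. A *picture* is a thin frame together with a homomorphism to $B$, its *projection*.

**Lemma 4.2.** *Let $P$ be a picture and $\alpha$ an $n$-grid of $B$. There is a picture $P'$ such that, for any $m$-colouring of the $n$-grids of $P'$, some projection-preserving homomorphism $P\to P'$ sends all the $n$-grids over $\alpha$ to grids of one colour.*

*Proof.* Let $\mathcal A$ be the set of $n$-grids of $P$ over $\alpha$. If it is empty, let $P'=P$. Otherwise take $t$ from Hales–Jewett.

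Let $Q$ be the subframe of $P$ induced on the vertices over $\alpha$. Every edge of $Q$ lies over an edge of $\alpha$. Define the *core* as follows. Its vertices, on each side, are the $t$-tuples of vertices of $Q$ with a common projection; edges and $S$ hold iff they hold in every coordinate. Both graphs of the core project onto paths, so neither has an odd cycle. Each word in $\mathcal A^t$ determines an $n$-grid of the core.

For each line $\ell$, define $e_\ell$ from $Q$ to the core. At moving coordinates, $e_\ell(v)$ has $v$. At a coordinate with fixed letter $w$, it has the vertex of the grid $w$ with the same projection as $v$. This map preserves edges and $S$, because each $w$ is a grid over $\alpha$. It is injective, and reflects edges and $S$, because some coordinate moves.

Form $P'$ by attaching a fresh copy $P_\ell$ of $P$ to the core, for each $\ell$, identifying each $v\in Q$ with $e_\ell(v)$. Add no other edges or $S$-pairs. The copies meet only within the core. So, by the previous paragraph, the core and each $P_\ell$ are induced subframes of $P'$. The projections combine into one. Given a colouring, take a line $\ell$ on which it is constant; then $P\to P_\ell$ is the required homomorphism.

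It remains to check thinness. Suppose $c\times c'\subseteq S$, for odd cycles $c,c'$. Some vertex of $c$ is outside the core, say in $P_\ell$. It bears $S$ only to vertices of $P_\ell$, so $c'$ lies in $P_\ell$. Some vertex of $c'$ is also outside the core, so $c$ lies in $P_\ell$ for the same reason. This contradicts the thinness of $P$. ∎

*Proof of Theorem 4.1.* Let $P_0$ consist of one disjoint copy of each $(n+1)$-grid of $B$. It has no cycles, so it is a picture. List the $n$-grids of $B$ as $\alpha_1,\dots,\alpha_s$, and obtain $P_l$ from $P_{l-1}$ and $\alpha_l$ by Lemma 4.2.

Colour the $n$-grids of $P_s$. Apply the lemma for $l=s,\dots,1$, pulling the colouring back each time. We obtain a homomorphism $h:P_0\to P_s$ such that the colour of $h(w)$ depends only on the projection of the $n$-grid $w$. This colours the $n$-grids of $B$ (colour any unused ones arbitrarily). Some $(n+1)$-grid of $B$ has four subgrids of one colour. The $h$-image of its copy in $P_0$ is as required. ∎

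## 5 The conservativeness of Duality

**Theorem 5.1.** *Every model of NF has an elementary extension $\mathcal M$, with a setlike permutation $\sigma$, such that $\mathcal M^\sigma$ has an antimorphism.*

*Proof.* Expand the given model with names for all its elements and with Skolem functions, obtaining $\mathcal N$. (The Skolem functions are not allowed in Comprehension.) Take new constants $r_{k,i}$ and $\theta_{k,i}$, for all integers $k,i$. For any sentence $\psi$ of the resulting language, let $\psi^{\rightarrow}$ result from adding 1 to every first index, and $\psi^{\uparrow}$ from adding 1 to every second index. Consider these axioms:

1. the complete theory of $\mathcal N$;
2. each $r_{k,i}$ and each $\theta_{k,i}$ is a permutation of $V$;
3. $\forall a\forall b\,\big(a\in\theta_{k,i}(b)\leftrightarrow r_{k,i}(a)\notin\theta_{k+1,i}(r_{k,i+1}(b))\big)$, for all $k,i$;
4. $\psi\leftrightarrow\psi^{\rightarrow}$ and $\psi\leftrightarrow\psi^{\uparrow}$, for every $\psi$.

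*These axioms are consistent.* Take finitely many of them, where the instances of (4) concern $\psi_1,\dots,\psi_s$. Choose $L$ so that every index mentioned lies strictly between $-L$ and $L$. Take the thin frame given by Theorem 4.1, for $n=2L+1$ and $m=2^s$, and apply Proposition 3.2 to it within $\mathcal N$.

Index each $n$-grid as $x_{-L},\dots,x_L$ and $y_{-L},\dots,y_L$. It then interprets the relevant constants:

$$r_{k,i}\ \text{ as }\ r_{x_k\to x_{k+1},\,y_i}\qquad\qquad\theta_{k,i}\ \text{ as }\ \theta_{x_k,\,y_i\to y_{i+1}}$$

Colour the grid by the resulting truth values of $\psi_1,\dots,\psi_s$. Take an $(n+1)$-grid whose subgrids have one colour, index it from $-L$ to $L+1$, and use it to interpret the constants in the same way. Then (1) and (2) hold. The chosen instances of (3) hold by $(\star)$. The chosen instances of (4) hold because $\psi_l$, $\psi_l^{\rightarrow}$ and $\psi_l^{\uparrow}$ have the values which $\psi_l$ receives in three of the subgrids.

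*Two automorphisms.* By compactness, the axioms have a model. Let $\mathcal M$ consist of the values of its closed terms. Thanks to the Skolem functions, $\mathcal M$ also satisfies the axioms, and elementarily extends the given model. By (4), raising first indices in closed terms is a well-defined automorphism, $\rho$, of the membership structure of $\mathcal M$. Raising second indices gives another, $\tau$. These commute. Define:

$$\sigma(b)=\theta_{0,0}(\tau b)\qquad\qquad\pi(a)=\rho^{-1}(r_{0,0}(a))$$

Both are permutations of the domain.

*The permutation $\sigma$ is setlike.* Define internal permutations by $g_0=\mathrm{id}$ and $g_{n+1}(c)=g_n[\theta_{0,n}(c)]$, and let $h_n=g_n\circ\tau^n$. Applying $\tau^n$ and then $g_n$:

$$a\in\theta_{0,0}(\tau b)\quad\text{iff}\quad\tau^na\in\theta_{0,n}(\tau^{n+1}b)\quad\text{iff}\quad h_n(a)\in h_{n+1}(b).$$

*The permutation $\pi$ is an antimorphism of $\mathcal M^\sigma$.* We have:

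$$\begin{aligned}\pi(a)\in\sigma(\pi(b))\quad&\text{iff}\quad\rho^{-1}(r_{0,0}(a))\in\theta_{0,0}\big(\tau\rho^{-1}(r_{0,0}(b))\big)\\&\text{iff}\quad r_{0,0}(a)\in\theta_{1,0}\big(\tau(r_{0,0}(b))\big)\\&\text{iff}\quad r_{0,0}(a)\in\theta_{1,0}\big(r_{0,1}(\tau b)\big)\\&\text{iff}\quad a\notin\theta_{0,0}(\tau b)=\sigma(b).\end{aligned}$$

The second line applies $\rho$, which commutes with $\tau$. The last line uses (3). ∎

Since $\mathcal M^\sigma$ satisfies the same stratified sentences as the model we started with, it satisfies NF. So:

**Corollary 5.2.** *NF + Duality is conservative over NF for stratified sentences. Every consistent stratified extension of NF remains consistent when Duality is added.*

## 6 Duality without antimorphisms

An internal antimorphism yields Duality. Bowler and Forster (2024) remark that they do not expect the converse. They also prove that every model of NF has a permutation model with a non-trivial internal *auto*morphism, which invites the same question about antimorphisms. Both matters can now be settled.

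**Theorem 6.1.** *There is a model of NF + Duality, none of whose permutation models has an internal antimorphism.*

*Proof.* NF + Order is consistent, by Proposition A.1 below. So NF + Order + Duality has a model, by Corollary 5.2. Order is stratified, so it holds in every permutation model of that model. Now use Lemma 1.1. ∎

For the same reason, the antimorphism of Theorem 5.1 cannot in general be made internal.

## 7 Conclusion, and predecessors

Duality has no new stratified consequences, whereas the existence of an internal antimorphism has some. Two limits of the argument should be noted. I have not shown that $\sigma$ can be taken to be internal. Nor have I shown that unstratified axioms, such as Rosser's Axiom of Counting, survive the construction.

### 7.1 Button

Button (2022), building on Church, Oswald and Forster, presents each set either by its members or by its non-members. His §4 uses this to define an antimorphism. His Appendix D encodes the two kinds of presentation by injecting the universe into the non-empty sets, leaving $\emptyset$ free to act as a flag. The decoding formula in Lemma 2.3 has the same form as his definition of membership, applied separately above each point of $C$. In his setting, well-ordered levels then deliver the antimorphism by recursion. Here, §§3–5 take the place of that recursion.

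### 7.2 Forster and Bowler

Duality in NF is discussed by Forster (1995). Forster (2021) studies the fragment of the scheme for sentences which can be stratified modulo 2. That antimorphisms of order two conflict with choice for pairs is noted by Bowler and Forster (2024); Lemma 1.1 is a version of that observation. From their paper I also take the strategy of combining a universal involution with an equivariant Schröder–Bernstein argument. Lemma 2.2 extends their universality idea to finite groups of exponent two.

### 7.3 Ehrenfeucht, Mostowski, Nešetřil and Rödl

Obtaining automorphisms from a partition theorem is the method of Ehrenfeucht and Mostowski (1956). Körner (1998), among others, has used automorphisms to alter models of NF. I need two commuting automorphisms, drawn from a frame which is thin. The amalgamation in Lemma 4.2 is Nešetřil and Rödl's (1989); what matters here is that it preserves thinness.

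### 7.4 Jensen, Holmes and Wilshaw

Holmes and Wilshaw proved NF consistent. For §6 alone, I need a model with a little choice. I know of no published one, so the appendix supplies one, as a tool and without any claim of priority. Its plan is that of Holmes's tangled webs of cardinals (cf. Holmes 1995), which descends from Jensen's (1969) use of Ramsey's theorem.

## A An ordered universe

**Proposition A.1.** *NF + Order is consistent.*

Let TST be simple type theory, and let $\phi^+$ result from raising every type in $\phi$. Specker (1962) proved that, if a model of TST satisfies $\phi\leftrightarrow\phi^+$ for every sentence $\phi$, then some model of NF satisfies the same sentences with their types erased.

Since the conclusion is arithmetical, I may assume GCH. Let $\kappa_i=\aleph_{i+1}$ and $\mu=\aleph_{\omega+1}$. For each sequence $\mathbf i=(i_0<i_1<\cdots)$ of natural numbers, I will build a model of TST.

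### A.1 Sorts

Take a countable tree in which every node $u$ has a parent $u^+$. It has a *spine* of distinct nodes $v_0,v_1,\dots$, with $v_n^+=v_{n+1}$, and every node has an ancestor on the spine. Give each node a *weight* $w(u)\in\mathbb N$. Arrange that $w(v_n)=i_{n+1}$, and that every node has infinitely many children of every weight.

A *point* is a function $x$ from nodes to $\mathbb N$ such that $x(u^+)>x(u)$ whenever $x(u)>0$. A *sort* is a pair $\langle x,\xi\rangle$, where $x$ is a non-zero point and $\xi<\kappa_{w(u)}$ for every $u$ with $x(u)>0$. Distinct sorts are *neighbours* iff their points differ by at most 1 at every node. Let $\Sigma_n$ be the set of sorts with $x(v_n)>0$. So $\Sigma_n\subseteq\Sigma_{n+1}$, and every sort is in some $\Sigma_n$.

**Lemma A.2.**

1. $|\Sigma_n|=\kappa_{i_{n+1}}$.
2. *A sort is in $\Sigma_{n+1}$ iff it has a neighbour in $\Sigma_n$.*
3. *The neighbour graph on $\Sigma_{n+k}$, with $\Sigma_n$ distinguished, is determined up to isomorphism by the tuple $(i_{n+1},\dots,i_{n+k+1})$, independently of $n$.*

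*Proof.* (1) There are at most $2^{\aleph_0}=\kappa_0$ points, which gives the upper bound. For the lower bound, use the point with value $m-n+1$ at $v_m$ for $m\geq n$, and 0 elsewhere.

(2) If $x(v_n)>0$ then $x(v_{n+1})\geq2$, so neighbours of $\Sigma_n$ lie in $\Sigma_{n+1}$. Conversely, suppose $x(v_{n+1})>0$. Adding 1 at every $v_m$ with $m\geq n$ gives a point $x'$, and $\langle x',0\rangle$ is a neighbour in $\Sigma_n$.

(3) Let $i=i_{n+k+1}$. Sorts in $\Sigma_{n+k}$ already have $\xi<\kappa_i$. So $\Sigma_{n+k}$ is unchanged if we replace each weight $w(u)$ with $\min(w(u),i)$. After this replacement, $v_n$ and its ancestors have weights $i_{n+1},\dots,i_{n+k+1},i,i,\dots$, and every node has infinitely many children of each weight $\leq i$. This determines the weighted tree, with $v_n$ distinguished, up to isomorphism. ∎

### A.2 Atoms

A *structure* is a set of atoms, each assigned a sort, with a linear order on the atoms of each sort, and a symmetric relation $E$ which holds only between atoms of neighbouring sorts. Structures amalgamate, and $\mu^{<\mu}=\mu$. So the usual chain construction gives a structure $A$ of size $\mu$ which is *rich*: whenever $B\subseteq B'$ have size $<\mu$, every embedding of $B$ into $A$ extends to $B'$. By back-and-forth, $A$ is unique up to isomorphism, and isomorphisms between its finite substructures extend to automorphisms.

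Let $G$ be the group of sort-preserving automorphisms of $A$. Let $A_n$ consist of the atoms with sorts in $\Sigma_n$. It is the unique rich structure of size $\mu$ for those sorts.

A finite set of atoms *supports* an object iff every element of $G$ which fixes those atoms fixes that object. For a $G$-set $X$, let $\mathrm{Pow}\,X$ be the $G$-set of its finitely supported subsets. Let

$$X_n=A_n^{<\omega}\times\kappa_{i_n+1},$$

where $G$ acts trivially on the second coordinate.

**Lemma A.3.** *Each $Y\in\mathrm{Pow}\,X_n$ has a least support, and it is included in $A_{n+1}$.*

*Proof.* Let $B$ and $B'$ support $Y$, with $a\in B\setminus B'$, and put $D=B\setminus\{a\}$. I claim that $D$ supports $Y$. For $g$ fixing $D$ pointwise, $gY$ depends only on $ga$; call it $Y_{ga}$. By richness, some $g$ fixes $D\cup B'$ pointwise and moves $a$. So $Y_b=Y_{b'}$ for some distinct $b,b'$ in the orbit of $a$ over $D$. But $E$ never holds within a sort, so all increasing pairs from that orbit are conjugate over $D$. Hence all the $Y_b$ are equal, proving the claim. So a minimal support is included in every support.

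Now let $B$ support $Y$, and let $g$ fix $B\cap A_{n+1}$ pointwise. By Lemma A.2(2), atoms outside $A_{n+1}$ bear no relations to atoms in $A_n$. So, for $\bar b\in A_n^{<\omega}$, the map which fixes $B$ pointwise and sends $\bar b$ to $g\bar b$ is a partial isomorphism, and extends to an element of $G$. Hence $\langle\bar b,\alpha\rangle\in Y$ iff $\langle g\bar b,\alpha\rangle\in Y$. So $B\cap A_{n+1}$ supports $Y$. ∎

Well-ordering the sorts gives a $G$-invariant linear order on $A$, and hence on each $X_n$.

**Lemma A.4.** *$\mathrm{Pow}\,X_n$ and $X_{n+1}$ are isomorphic $G$-sets.*

*Proof.* Let $\kappa=|\Sigma_n|$, so that $X_{n+1}=A_{n+1}^{<\omega}\times2^\kappa$. As in Lemma 2.3, it suffices to give $G$-embeddings both ways.

List the subsets of $\Sigma_n$ without repetition as $T_\alpha$, for $\alpha<2^\kappa$. Send $\langle\langle a_1,\dots,a_m\rangle,\alpha\rangle\in X_{n+1}$ to the following set, where $b$ ranges over $A_n$:

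$$\{\langle\langle b\rangle,0\rangle:b\text{ has sort in }T_\alpha\}\ \cup\ \{\langle\langle b\rangle,l\rangle:1\leq l\leq m\text{ and }b\mathrel Ea_l\}.$$

This map commutes with $G$. By Lemma A.2(2) and richness, each atom of $A_{n+1}$ has a non-empty set of $E$-neighbours in $A_n$, and distinct atoms have distinct such sets. So the map is injective.

Conversely, given $Y$, let $\bar a$ list its least support in increasing order. The *pattern* of $\langle\bar b,\alpha\rangle\in X_n$ over $\bar a$ records $\alpha$, the sorts of $\bar b$, and which of $=$, $<$ and $E$ hold between the entries of $\bar a\bar b$. Since $\kappa_{i_n+1}\leq\kappa$, all patterns belong to one fixed set of size $\kappa$. Elements with the same pattern are conjugate over $\bar a$. So $Y$ is determined by $\bar a$ and the set of patterns of its members. Coding that set by an ordinal below $2^\kappa$ gives a $G$-embedding into $X_{n+1}$. ∎

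### A.3 Ambiguity

Let $M(\mathbf i)$ have types $X_0,\ \mathrm{Pow}\,X_0,\ \mathrm{Pow}^2X_0,\dots$. It satisfies TST, since a definable set is supported by the union of supports for its parameters. The invariant order on $X_0$ shows that it satisfies Order at type 0.

**Lemma A.5.** *Types $n,\dots,n+k$ of $M(\mathbf i)$, with membership, are determined up to isomorphism by the tuple $(i_n,\dots,i_{n+k+1})$, independently of $n$.*

*Proof.* By Lemma A.4, these types are isomorphic to the tower $X_n,\ \mathrm{Pow}\,X_n,\dots,\mathrm{Pow}^kX_n$. Let $G'$ be the automorphism group of $A_{n+k}$. I claim that we get the same tower if we use $A_{n+k}$ and $G'$ in place of $A$ and $G$.

Suppose the towers agree up to level $l<k$. Elements of $G$ restrict to elements of $G'$, and each element of $G'$ agrees with some element of $G$ on any given finite set. So a finite subset of $A_{n+k}$ supports a subset of level $l$ for $G$ iff it does so for $G'$. Moreover, level $l$ is $G$-isomorphic to $X_{n+l}$. So, by Lemma A.3, each of its subsets which is finitely supported for $G$ has a support in $A_{n+l+1}\subseteq A_{n+k}$. Hence the towers agree at level $l+1$.

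The tower is therefore determined by $i_n$ and the structure $A_{n+k}$, with $A_n$ distinguished. Now use Lemma A.2(3) and the uniqueness of rich structures. ∎

*Proof of Proposition A.1.* Take finitely many sentences $\phi$, using only types $\leq k$. By Lemma A.5, their truth values in $M(\mathbf i)$ are a function of $(i_0,\dots,i_{k+1})$, and the truth values of the $\phi^+$ are the same function of $(i_1,\dots,i_{k+2})$. By Ramsey's theorem, let $\mathbf i$ enumerate an infinite set which is homogeneous for this function. Then $M(\mathbf i)$ satisfies each $\phi\leftrightarrow\phi^+$, along with Order. Compactness and Specker's theorem complete the proof. ∎

## References

Bowler, N. and Forster, T. (2024). Internal automorphisms and antimorphisms of models of NF. *Journal of Symbolic Logic*, published online 29 October 2024.

Button, T. (2022). Level theory, part 3: A boolean algebra of sets arranged in well-ordered levels. *Bulletin of Symbolic Logic* 28.

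Ehrenfeucht, A. and Mostowski, A. (1956). Models of axiomatic theories admitting automorphisms. *Fundamenta Mathematicae* 43.

Forster, T. (1995). *Set Theory with a Universal Set*, 2nd edition. Oxford University Press.

Forster, T. (2021). Stratification modulo $n$. Manuscript.

Graham, R., Rothschild, B. and Spencer, J. (1990). *Ramsey Theory*, 2nd edition. Wiley.

Holmes, M. R. (1995). The equivalence of NF-style set theories with "tangled" type theories; the construction of ω-models of predicative NF (and more). *Journal of Symbolic Logic* 60.

Holmes, M. R. and Wilshaw, S. NF is consistent. arXiv:1503.01406.

Jensen, R. B. (1969). On the consistency of a slight (?) modification of Quine's New Foundations. *Synthese* 19.

Körner, F. (1998). Automorphisms moving all non-algebraic points and an application to NF. *Journal of Symbolic Logic* 63.

Nešetřil, J. and Rödl, V. (1989). The partite construction and Ramsey set systems. *Discrete Mathematics* 75.

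Specker, E. (1953). The axiom of choice in Quine's New Foundations for Mathematical Logic. *Proceedings of the National Academy of Sciences* 39.

Specker, E. (1958). Dualität. *Dialectica* 12.

Specker, E. (1962). Typical ambiguity. In *Logic, Methodology and Philosophy of Science*. Stanford University Press.
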